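\documentclass[leqno]{amsart}
\usepackage{amsthm,amssymb}
\usepackage[margin=3cm]{geometry}
\usepackage[colorlinks]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\mL}{\mathcal{L}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Div}{div}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\title[Schauder estimates for viscous HJ equations]{A short proof of the Schauder estimates for nonlocal and mixed local-nonlocal viscous Hamilton--Jacobi equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short, self-contained proof of the Schauder estimates of Jakobsen, Lien, and Rutkowski for viscous Hamilton--Jacobi equations with subcritical L\'evy diffusion. The optimal spatial regularity and its blow-up rates as $t\to0$ follow by taking a first and a third difference of Duhamel's formula, restarted at a time comparable to $t$. One argument covers both Lipschitz and H\"older initial data, with no Gr\"onwall inequality and no iteration in the H\"older exponent. The space-time estimates follow by interpolating a single time increment, and now include diffusions of order two. For H\"older data we also identify the class of mild solutions in which the rates hold, and show by an example that a restriction is necessary.
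\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
This paper concerns the regularity of solutions of the viscous Hamilton--Jacobi equation
\begin{equation}\tag{vHJ}\label{eq:HJ}
\left\{\begin{aligned}
\partial_tu&=\mL u+H(t,x,Du)&&\text{in }(0,T]\times\R^d,\\
u(0)&=u_0&&\text{in }\R^d.
\end{aligned}\right.
\end{equation}
The diffusion is a L\'evy operator,
\begin{equation}\label{eq:L}
\mL\phi(x)=\Div(AD\phi(x))+\int_{\R^d}\big[\phi(x+z)-\phi(x)-\mathbf 1_{|z|<1}\,z\cdot D\phi(x)\big]\,d\mu(z),
\end{equation}
given by a matrix $A\ge0$ and a measure $\mu\geq0$ with $\int(1\wedge|z|^2)\,d\mu<\infty$. Its heat kernel is assumed to satisfy $\|Dp_t\|_{L^1}\le c_0t^{-1/\alpha}$ for some $\alpha\in(1,2]$. The Hamiltonian is $\beta$-H\"older in $x$ and locally Lipschitz in the gradient. Jakobsen, Lien, and Rutkowski \cite{JLR} proved that solutions are of class $C^{\alpha+\beta}$ in space, with explicit blow-up rates as $t\to0$, in two cases:

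\smallskip
(I) $u_0$ is Lipschitz, and $H$ has arbitrary growth in the gradient.

\smallskip
(II) $u_0$ is $\delta$-H\"older, and $H$ has polynomial growth of an order limited by $\alpha$ and $\delta$.

\smallskip\noindent
Under further assumptions they also obtained the corresponding space-time estimates.

\medskip
\noindent\textbf{Main results.} We give a simpler proof of these three Schauder theorems, \cite[Theorems 4.2, 4.6, and 5.12]{JLR}. No result of \cite{JLR} and no linear Schauder theory is used.

\medskip
\noindent\textit{Spatial regularity and blow-up rates (Theorem \ref{thm:space}).} Put $\delta=1$ in Case (I). In both cases we prove
\[
\|\Delta_h^3Du(t)\|_\infty\le Ct^{-\frac{\alpha+\beta-\delta}{\alpha}}|h|^{\alpha+\beta-1},\qquad \Delta_h\phi:=\phi(\cdot+h)-\phi.
\]
For $\alpha+\beta\notin\N$ this is the Schauder estimate, by the classical description of H\"older spaces through differences.

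In \cite{JLR} the H\"older seminorm of $Du$ is estimated by a Duhamel integral over $(0,t)$. In Case (II) the integrand is singular at both ends, and for small $\delta$ it need not be integrable at $0$. That proof therefore uses two singular Gr\"onwall inequalities, a distinction between $\delta\ge\beta$ and $\delta<\beta$, and an iteration in the exponent. It also needs a time-weighted linear Schauder theorem. Two observations replace all of these.

First, we integrate only over $(t-\eps t,t)$. Powers of time are essentially constant there, and the nonlinear term carries the factor $\eps^{1-1/\alpha}$, uniformly in $t$. It can thus be absorbed in the left-hand side. Second, of the three differences in $\Delta_h^3$ we put one on the Hamiltonian and two on the heat kernel. The gain of regularity then comes from a single scalar integral, which does not involve $\beta$.

\medskip
\noindent\textit{Space-time regularity (Theorem \ref{thm:time}).} The increment $u(t+\tau)-u(t)$ is $O(\tau)$ in $C^\beta$ and $O(1)$ in $C^{\alpha+\beta}$. Interpolation between these bounds gives all the time and mixed estimates together. It also shows that $u$ is a classical solution, so this need not be proved beforehand. The argument includes $\alpha=2$, which is left out of the space-time theorem in \cite{JLR}.

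\medskip
\noindent\textit{The class of solutions (Theorem \ref{thm:exist} and Example \ref{ex:counter}).} One point in the statement of \cite[Theorem 4.6]{JLR} needs a correction. It refers to an arbitrary mild solution, while its proof uses the bound $\|Du(t)\|_\infty=O(t^{-(1-\delta)/\alpha})$, obtained there for the solution constructed by a fixed point. For arbitrary mild solutions the rates are false, even for $\partial_tu=u_{xx}+u_x^2$ with $u_0=0$. We prove them for every solution with this gradient bound. We also show that the bound holds exactly when $u(t)-P_tu_0\to0$ uniformly, where $P_t$ is the heat semigroup.

\medskip
\noindent\textbf{Background.} Regularity for \eqref{eq:HJ} was studied through Duhamel's formula by Imbert \cite{Imbert} for the fractional Laplacian, and by Jakobsen and Rutkowski \cite{JR} for more general operators. We know of no proof of the optimal estimates in the present generality other than \cite{JLR}, whose linear part adapts the diagonal splitting of Chaudru de Raynal, Menozzi, and Priola \cite{CMP}.

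The work closest to our linear estimate is that of K\"uhn \cite[Proposition 3.1]{Kuhn}. Under the same heat kernel bound she estimates third differences of the resolvent of a bounded function, and then treats H\"older data by real interpolation. Lemma \ref{lem:linear} is a parabolic variant in which one difference falls on the data. See Lunardi and R\"ockner \cite{LR} for related linear results in H\"older and Zygmund spaces.

The other devices are also classical, and our contribution is to combine them into a short proof. Estimating increments in order to treat a nonlinear equation is familiar from Caffarelli and Cabr\'e \cite[Section 5.3]{CC}. Absorption in a weighted supremum, at a small fraction of the distance to the boundary, comes from interior Schauder theory \cite[Section 6.1]{GT}. Time regularity by interpolation is used throughout Lunardi's book \cite{Lunardi}. The existence proof is the usual contraction in a time-weighted norm, as in \cite{BSW,JLR}. Example \ref{ex:counter} uses the mechanism for nonuniqueness studied by Abdellaoui, Dall'Aglio, and Peral \cite{ADP}.

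Section \ref{sec:kernel} contains the linear estimate. Section \ref{sec:mild} gives the assumptions on the data and discusses mild solutions. The spatial and space-time estimates are proved in Sections \ref{sec:space} and \ref{sec:time}; these proofs do not depend on Theorem \ref{thm:exist}. Section \ref{sec:remarks} contains the counterexample and a remark on classical solutions. The facts we need about H\"older spaces are proved in Appendix \ref{sec:app}.

\medskip
\noindent\textbf{Notation.} We write $u(t)=u(t,\cdot)$, and $\|\cdot\|$ is the supremum norm on $\R^d$. Let $[\phi]_0=\|\phi\|$ and $[\phi]_\theta=\sup_{h\ne0}|h|^{-\theta}\|\Delta_h\phi\|$ for $\theta\in(0,1]$. For noninteger $\theta>0$ with $n=\lfloor\theta\rfloor$ we set
\[
[\phi]_\theta=[D^n\phi]_{\theta-n},\qquad \|\phi\|_{C_b^\theta}=\sum_{k=0}^n\|D^k\phi\|+[\phi]_\theta .
\]
For integer $n$, $C_b^n$ consists of the functions with bounded continuous derivatives up to order $n$. Repeated use of $\|\Delta_h\phi\|\le|h|\|D\phi\|$ and $\|\Delta_h\phi\|\le2\|\phi\|$ gives
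\begin{equation}\label{eq:easy}
\|\Delta_h^3\phi\|\le C[\phi]_\theta|h|^\theta,\qquad\theta\in(0,3)\setminus\N.
\end{equation}
Lemma \ref{lem:holder} is the converse. Constants $C$ may change from line to line. They never depend on $t,s,\tau,h,\rho$, or $\eps$.

\section{Finite differences and the heat kernel}\label{sec:kernel}
Let $P_t\phi=p_t*\phi$ be the semigroup generated by $\mL$. The $p_t$ are probability measures which tend weakly to the Dirac mass as $t\to0$. In particular, $P_t$ is a contraction for $\|\cdot\|$ and commutes with differences and derivatives. Our only assumption on $\mL$ for the spatial estimates is that of \cite{JLR}:
\medskip
\begin{itemize}
\item[\textbf{(L1)}] $p_t\in C_b^\infty(\R^d)$, and for some $\alpha\in(1,2]$ and $c_0>0$ we have $\|Dp_t\|_{L^1}\le c_0t^{-1/\alpha}$ on $(0,T]$.
\end{itemize}
\medskip

\begin{lem}\label{lem:linear}
Assume \textup{(L1)} and let $\tau\in(0,T]$, $h\ne0$. Let $\phi$ and $g$ be bounded measurable functions on $\R^d$ and $(0,\tau)\times\R^d$, and put $w=\int_0^\tau P_sg(s)\,ds$. Then $w\in C_b^1$ and
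\begin{align}
\|\Delta_h^mP_\tau\phi\|&\le C\big(|h|\tau^{-\frac1\alpha}\big)^\theta\|\phi\|,\qquad m=1,2,3,\quad 0\le\theta\le m,\label{eq:free}\\
\|\Delta_hDw\|&\le C\tau^{1-\frac1\alpha}\sup_s\|\Delta_hg(s)\|,\label{eq:first}\\
\|\Delta_h^3Dw\|&\le C|h|^{\alpha-1}\sup_s\|\Delta_hg(s)\|.\label{eq:third}
\end{align}
\end{lem}

\begin{proof}
By (L1), $\|DP_s\phi\|\le c_0s^{-1/\alpha}\|\phi\|$. As $s^{-1/\alpha}$ is integrable at $0$, we may differentiate $w$ under the integral, and \eqref{eq:first} follows. Moreover,
\[
\|\Delta_hP_s\phi\|\le\big(2\wedge c_0|h|s^{-\frac1\alpha}\big)\|\phi\|,
\]
which gives \eqref{eq:free} because $\Delta_h^mP_\tau=(\Delta_hP_{\tau/m})^m$. For \eqref{eq:third}, write
\[
\Delta_h^3DP_sg(s)=(DP_{s/2})(\Delta_h^2P_{s/2})\,\Delta_hg(s),
\]
apply \eqref{eq:free} with $m=2$ and $\theta\in\{0,2\}$, and use
\[
\int_0^\infty s^{-\frac1\alpha}\big(1\wedge|h|^2s^{-\frac2\alpha}\big)\,ds=\Big(\frac\alpha{\alpha-1}+\frac\alpha{3-\alpha}\Big)|h|^{\alpha-1}.\qedhere
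\]
\end{proof}

\section{Mild solutions of the viscous HJ equation}\label{sec:mild}

\subsection{Assumptions on the data}
Throughout, the Hamiltonian satisfies the following condition.
\medskip
\begin{itemize}
\item[\textbf{(H)}] $H$ is continuous on $(0,T]\times\R^d\times\R^d$ and $H(\cdot,\cdot,0)$ is bounded. There are $\beta\in[0,1]$ and constants $L_R$, $R\ge1$, such that for all $t,x$, all $|p|,|q|\le R$, and all $0<|h|<1$,
\[
|H(t,x,p)-H(t,x,q)|\le L_R|p-q|,\qquad |H(t,x+h,p)-H(t,x,p)|\le RL_R|h|^\beta.
\]
\end{itemize}
\medskip
In addition, one of the following holds.
\medskip
\begin{itemize}
\item[\textbf{(I)}] $u_0$ is bounded and Lipschitz, and the $L_R$ are arbitrary. We then put $\delta=r=1$.
\smallskip
\item[\textbf{(II)}] $u_0\in C_b^\delta$ and $L_R\le LR^{r-1}$, where $L>0$, $\delta\in[0,1)$, $r\ge1$, and $(1-\delta)(r-1)<\alpha-1$.
\end{itemize}
\medskip

\begin{rem}
Assumptions $(\mathrm H_p)$, $(\mathrm H_x)$, $(\mathrm U_0)$ of \cite{JLR} give (H) and (I). Assumptions $(\mathrm H_p')$, $(\mathrm H_x')$, $(\mathrm U_0')$ give (H) and (II). Indeed, $(\mathrm U_0')$ requires $\delta=0$ if $r<\alpha$, and $\delta>\frac{r-\alpha}{r-1}$ if $r\ge\alpha$. Either condition implies $(1-\delta)(r-1)<\alpha-1$.
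\end{rem}

We use the exponents
\[
\sigma=\alpha+\beta,\qquad\gamma=\frac{1-\delta}\alpha,\qquad\kappa=1-\frac1\alpha-\gamma(r-1).
\]
In both cases $\kappa>0$. Since $\gamma\le1/\alpha$, it follows that $\gamma r<1$.

The two cases can now be merged. Given $K>0$, apply (H) with $R=(K+T^\gamma)t^{-\gamma}$, which is independent of $t$ in Case (I). For $|p|,|q|\le Kt^{-\gamma}$ we obtain
\begin{equation}\label{eq:structure}
\begin{aligned}
|H(t,x,p)|&\le Ct^{-\gamma r},\\
|H(t,x+h,p)-H(t,x,q)|&\le Ct^{-\gamma(r-1)}\big(|p-q|+t^{-\gamma}|h|^\beta\big),
\end{aligned}
\end{equation}
with $C$ depending on $K$, and with the last term omitted if $h=0$. The second bound holds for all $h$, since for $|h|\ge1$ it follows from the first.

\begin{definition}
Let $u\in C((0,T];C_b^1)$ and $f(t,x):=H(t,x,Du(t,x))$. We call $u$ a \emph{mild solution} of \eqref{eq:HJ} if
\[
u(t)=P_tu_0+\int_0^tP_{t-s}f(s)\,ds,\qquad t\in(0,T],
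\]
where the space-time integral converges absolutely at every point. We set $u(0)=u_0$.
\end{definition}

By the semigroup property and Fubini's theorem, the formula can be restarted:
\begin{equation}\label{eq:restart}
u(t)=P_\tau u(t-\tau)+\int_0^\tau P_sf(t-s)\,ds,\qquad0<\tau\le t\le T.
\end{equation}
We shall estimate mild solutions for which there is a constant $K$ with
\begin{equation}\tag{G}\label{eq:G}
\|Du(t)\|\le Kt^{-\gamma},\qquad t\in(0,T].
\end{equation}
In Case (I) this says that $Du$ is bounded, as assumed in \cite[Theorem 4.2]{JLR}. In Case (II) it is the bound from \cite[Theorem 3.8]{JLR} on which the proof of \cite[Theorem 4.6]{JLR} rests.

\subsection{Short-time existence and the gradient bound}
The next theorem shows that \eqref{eq:G} only specifies how the initial value is attained. A reader who takes \eqref{eq:G} as given may proceed to Section \ref{sec:space}.

\begin{thm}\label{thm:exist}
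Assume \textup{(L1)}, \textup{(H)}, and either \textup{(I)} or \textup{(II)}.

\smallskip\noindent
(i) For some $T_0\in(0,T]$ there is a mild solution on $(0,T_0]$ satisfying \eqref{eq:G}.

\smallskip\noindent
(ii) A mild solution on $(0,T]$ satisfies \eqref{eq:G} for some $K$ if and only if $\|u(t)-P_tu_0\|\to0$ as $t\to0$. There is at most one such solution.
\end{thm}

\begin{proof}
(i) Let $u_0^\rho$ be a standard mollification of $u_0$ at scale $\rho=t^{1/\alpha}$. Then $\|u_0-u_0^\rho\|\le C\rho^\delta$ and $\|Du_0^\rho\|\le C\rho^{\delta-1}$, so (L1) gives $\|DP_tu_0\|\le K_0t^{-\gamma}$ for some $K_0$. Let $X$ be the complete metric space of continuous $v\colon(0,T_0]\times\R^d\to\R^d$ with $\|v\|_X:=\sup_tt^\gamma\|v(t)\|\le K_0+1$. Put
\[
S[v](t)=P_tu_0+\int_0^tP_{t-s}H(s,\cdot,v(s))\,ds.
\]
The map $t\mapsto p_t$ is continuous from $(0,T]$ to $W^{1,1}$, because $p_t=P_{t-s}p_s$ and the semigroup is strongly continuous on $L^1$. Hence, with the integral cut off at $(1-\eps)t$, the right-hand side belongs to $C((0,T_0];C_b^1)$. By (L1) and \eqref{eq:structure}, the remainder tends to zero in $C_b^1$ as $\eps\to0$, locally uniformly in $t$. Thus $S[v]\in C((0,T_0];C_b^1)$.

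Since $t^\gamma\int_0^t(t-s)^{-1/\alpha}s^{-\gamma r}\,ds=Ct^\kappa$, the same two estimates give
\[
\|DS[v]\|_X\le K_0+CT_0^\kappa,\qquad\|DS[v]-DS[\tilde v]\|_X\le CT_0^\kappa\|v-\tilde v\|_X .
\]
For small $T_0$ the map $DS$ has a fixed point $v\in X$, and $u=S[v]$ is the required solution.

\smallskip\noindent
(ii) We claim that $\|w(t)\|$ is nonincreasing if $w$ is the difference of two mild solutions. Fix $t\in(0,T)$. On $[t/2,T]$ both gradients are bounded, so the two Hamiltonian terms are bounded and differ by at most $\Lambda|Dw|$ for some $\Lambda$. By \eqref{eq:restart} and (L1), $Dw(t)$ is the uniform limit of the Lipschitz functions $P_\tau Dw(t-\tau)$ as $\tau\to0$. It is therefore uniformly continuous. Using this and $w\in C((0,T];C_b^1)$, we get, uniformly in $x$,
\[
|w(t+\tau)|\le P_\tau|w(t)|+\Lambda\int_0^\tau P_s|Dw(t+\tau-s)|\,ds=P_\tau\big(|w(t)|+\Lambda\tau|Dw(t)|\big)+o(\tau).
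\]
By Taylor's formula, again uniformly in $x$,
\[
|w(t,x)|+\Lambda\tau|Dw(t,x)|=\max_{|y|\le\Lambda\tau}|w(t,x)+y\cdot Dw(t,x)|\le\|w(t)\|+o(\tau).
\]
The continuous function $\|w(t)\|$ thus has nonpositive upper right derivative, which proves the claim.

Consequently, on any time interval at most one mild solution has $\|u(t)-P_tu_0\|\to0$. Every solution satisfying \eqref{eq:G} has this property, since \eqref{eq:structure} gives $\|u(t)-P_tu_0\|\le Ct^{1-\gamma r}$. Conversely, a solution with this property agrees on $(0,T_0]$ with the one from (i). Its gradient is bounded on $[T_0,T]$ by continuity, so it satisfies \eqref{eq:G}.
\end{proof}

\section{Spatial Schauder regularity for the viscous HJ equation}\label{sec:space}

\subsection{Regularity and blow-up rates for Lipschitz and H\"older data}
The following theorem gives \cite[Theorem 4.2]{JLR} in Case (I) and \cite[Theorem 4.6]{JLR} in Case (II). No smallness of $T$ or $K$ is required.

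\begin{thm}[Schauder regularity in space]\label{thm:space}
Assume \textup{(L1)}, \textup{(H)}, and either \textup{(I)} or \textup{(II)}. Let $u$ be a mild solution of \eqref{eq:HJ} satisfying \eqref{eq:G}, and let $\sigma=\alpha+\beta$. Then
\begin{equation}\label{eq:main}
\|\Delta_h^3Du(t)\|\le Ct^{-\frac{\sigma-\delta}\alpha}|h|^{\sigma-1},\qquad t\in(0,T],\ h\in\R^d.
\end{equation}
If $\sigma\notin\N$, then for all $t\in(0,T]$:

\smallskip\noindent
(i) $u(t)\in C_b^{\sigma}$.

\smallskip\noindent
(ii) $[u(t)]_\sigma\le Ct^{-\frac{\sigma-\delta}\alpha}$.

\smallskip\noindent
(iii) $\|D^2u(t)\|\le Ct^{-\frac{2-\delta}\alpha}$, provided $\sigma>2$.

\smallskip\noindent
The constant depends only on $d,\alpha,\beta,\delta,r,c_0,T,K$, and the bounds on $H$.
\end{thm}

\begin{rem}
(a) Estimate \eqref{eq:main} also holds for $\sigma\in\{2,3\}$, where it is a bound of Zygmund type.

\smallskip\noindent
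(b) Part (i) holds for every mild solution, with or without \eqref{eq:G}: apply Case (I) to $u(t_0+\cdot)$ for $t_0>0$.
\end{rem}

\begin{proof}[Proof of Theorem \ref{thm:space}]
Fix $h\ne0$, let $a=\gamma+\beta/\alpha$, and define
\[
Q=|h|^\beta+\sup_{0<t\le T}t^a\|\Delta_hDu(t)\|.
\]
By \eqref{eq:G}, $Q\le|h|^\beta+2KT^{\beta/\alpha}<\infty$. Since $\gamma(r-1)<1-1/\alpha$ and $\gamma\le a$, \eqref{eq:G} and \eqref{eq:structure} give
\begin{equation}\label{eq:window}
\|Du(s)\|\le Ct^{-\gamma},\qquad\|\Delta_hf(s)\|\le CQ\,t^{\frac1\alpha-1-a}\qquad\text{for }\ \tfrac t2\le s\le t\le T.
\end{equation}

\noindent\textbf{Step 1: The first difference.} Apply $\Delta_hD$ to \eqref{eq:restart} with $\tau=\eps t$, where $0<\eps\le\frac12$. By \eqref{eq:free} with $\theta=\beta$, \eqref{eq:first}, and \eqref{eq:window},
\[
\|\Delta_hDu(t)\|\le C|h|^\beta(\eps t)^{-\frac\beta\alpha}t^{-\gamma}+C(\eps t)^{1-\frac1\alpha}Q\,t^{\frac1\alpha-1-a}.
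\]
Multiplying by $t^a$ and taking the supremum, we find
\[
Q\le C\eps^{-\frac\beta\alpha}|h|^\beta+C\eps^{1-\frac1\alpha}Q.
\]
Choose $\eps$ so that $C\eps^{1-1/\alpha}\le\frac12$. Since $Q$ is finite, we conclude that $Q\le C|h|^\beta$.

\medskip
\noindent\textbf{Step 2: The third difference.} Apply $\Delta_h^3D$ to \eqref{eq:restart} with $\tau=t/2$. By \eqref{eq:free} with $\theta=\sigma-1$, \eqref{eq:third}, \eqref{eq:window}, and Step 1,
\[
\|\Delta_h^3Du(t)\|\le C\big(|h|t^{-\frac1\alpha}\big)^{\sigma-1}t^{-\gamma}+C|h|^{\alpha-1}|h|^\beta\,t^{\frac1\alpha-1-a}.
\]
Both terms equal $Ct^{-(\sigma-\delta)/\alpha}|h|^{\sigma-1}$, which proves \eqref{eq:main}.

If $\sigma\notin\N$, apply Lemma \ref{lem:holder} to $g=Du(t)$ with $\theta=\sigma-1$. This gives (i) and (ii). Part (iii) is \eqref{eq:interp} with $k=1$, $\eta=0$, and $\rho=t^{1/\alpha}$.
\end{proof}

\subsection{Regularity up to the initial time}
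For smooth data we run the same two steps without weights.

\begin{lem}\label{lem:smooth}
In Case \textup{(I)} of Theorem \ref{thm:space}, assume $\sigma\notin\N$ and $u_0\in C_b^\sigma$. Then
\[
\sup_{0\le t\le T}\|u(t)\|_{C_b^\sigma}\le C\big(1+\|u_0\|_{C_b^\sigma}\big).
\]
\end{lem}

\begin{proof}
Let $N_0=1+\|u_0\|_{C_b^\sigma}$ and $Q=|h|^\beta+\sup_t\|\Delta_hDu(t)\|<\infty$. As $\gamma=0$, \eqref{eq:structure} gives $\|\Delta_hf(s)\|\le CQ$. Apply $\Delta_hD$ to \eqref{eq:restart} with $\tau=t\wedge\eps$, where $\eps\le1$. The first term is at most $\|\Delta_hDu_0\|\le CN_0|h|^\beta$ if $t\le\eps$, and at most $C\eps^{-\beta/\alpha}|h|^\beta$ otherwise, by \eqref{eq:free}. With \eqref{eq:first} this yields
\[
Q\le CN_0\eps^{-\frac\beta\alpha}|h|^\beta+C\eps^{1-\frac1\alpha}Q,
\]
so $Q\le CN_0|h|^\beta$. Now take $\tau=t$. By \eqref{eq:third} and \eqref{eq:easy},
\[
\|\Delta_h^3Du(t)\|\le\|\Delta_h^3Du_0\|+C|h|^{\alpha-1}Q\le CN_0|h|^{\sigma-1}.
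\]
Since $\|Du(t)\|\le K$ and $\|u(t)\|\le\|u_0\|+CT$, Lemma \ref{lem:holder} completes the proof.
\end{proof}

\section{Classical solutions and Schauder regularity in space-time}\label{sec:time}
In this section $\beta\in(0,1)$ and $\sigma=\alpha+\beta\ne2$. We add an upper bound on the order of $\mL$ and a condition on $H$ in time.
\medskip
\begin{itemize}
\item[\textbf{(L2)}] $A=0$ if $\alpha<2$, and there is $c>0$ such that, with $\nu=\sigma\wedge2$,
\[
\int_{|z|<1}\min\Big\{\frac{|z|}\rho,\frac{|z|^\nu}{\rho^\nu}\Big\}\,d\mu(z)\le c\rho^{-\alpha},\qquad\rho\in(0,1].
\]
\item[\textbf{(H$_t$)}] $H$ is also defined at $t=0$, and for each $R$ there is $K_R$ such that
\[
|H(t,x,p)-H(s,x,p)|\le K_R|t-s|^{\beta/\alpha}
\]
whenever $x\in\R^d$, $|p|\le R$, $s,t\in[0,T]$, and $|t-s|<1$.
\end{itemize}
\medskip

\begin{rem}
(a) For $\alpha=2$, (L2) holds for every operator \eqref{eq:L}.

\smallskip\noindent
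(b) Assumption $(\mathrm{L2}')$ of \cite{JLR} implies (L2). It requires $A=0$ and $\int_{|z|<\rho}|z|^\nu d\mu\le c\rho^{\nu-\alpha}$ for $\rho<1$. If $\sigma<2$, it also requires $\int_{\rho\le|z|<1}|z|\,d\mu\le c\rho^{1-\alpha}$. If $\sigma>2$, it requires $\int_{\rho\le|z|<1}|z|^{\sigma-1}d\mu\le c\rho^{\beta-1}$ instead. This gives the same bound, because $|z|\le\rho^{2-\sigma}|z|^{\sigma-1}$ for $|z|\ge\rho$. The value $\rho=1$ follows by taking a limit.
\end{rem}

The parabolic H\"older norm on $[0,T]\times\R^d$ is
\begin{align*}
\|u\|_{C_b^{\sigma/\alpha,\sigma}}={}&\sup_t\|u(t)\|_{C_b^\sigma}+\sup_t[\partial_tu(t)]_\beta\\
&+\sup_x\|u(\cdot,x)\|_{C_b^{1+\beta/\alpha}([0,T])}+\sum_{1\le k<\sigma}\sup_x[D^ku(\cdot,x)]_{\frac{\sigma-k}\alpha},
\end{align*}
where the last seminorms are taken in time. The next result contains \cite[Theorems 5.10 and 5.12]{JLR}.

\begin{thm}[Schauder regularity in space-time]\label{thm:time}
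Assume \textup{(L1)}, \textup{(L2)}, \textup{(H)}, \textup{(H$_t$)}, and $u_0\in C_b^\sigma$. Let $u$ be a mild solution of \eqref{eq:HJ} with $K:=\sup_{0\le t\le T}\|Du(t)\|<\infty$. Then $u$ is a classical solution, and
\[
\|u\|_{C_b^{\sigma/\alpha,\sigma}}\le C\Big(1+\sup_{0\le t\le T}\|u(t)\|_{C_b^\sigma}\Big)\le C'\big(1+\|u_0\|_{C_b^\sigma}\big),
\]
with constants depending only on $d,\alpha,\beta,T,K,\mL$, and $H$.
\end{thm}

The proof uses one estimate for $\mL$, applied first to increments in space and then to increments in time.

\begin{lem}\label{lem:L}
Assume \textup{(L2)}.

\smallskip\noindent
(i) Let $v\in C_b^\sigma$ and $\rho\in(0,1]$. Then $\|\mL v\|\le CN\rho^\beta$ whenever
\begin{equation}\label{eq:scale}
\|v\|\le N\rho^\beta,\qquad\|D^kv\|\le N\rho^{\sigma-k}\quad(1\le k<\sigma),\qquad[v]_\sigma\le N.
\end{equation}

\noindent
(ii) If $\phi\in C_b^\sigma$, then $\|\mL\phi\|_{C_b^\beta}\le C\|\phi\|_{C_b^\sigma}$ and $P_\tau\phi-\phi=\int_0^\tau P_s\mL\phi\,ds$.
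\end{lem}

\begin{proof}
(i) For $|z|<1$, the integrand of $\mL v$ in \eqref{eq:L} is bounded by $2|z|\|Dv\|$. It is also bounded by $C|z|^\sigma[v]_\sigma$ if $\sigma<2$, and by $C|z|^2\|D^2v\|$ if $\sigma>2$. Hence it is at most $CN\rho^\sigma\min\{|z|/\rho,(|z|/\rho)^\nu\}$, and by (L2) its integral is at most $CN\rho^\beta$. The jumps with $|z|\ge1$ contribute at most $C\|v\|$. The local part occurs only if $\alpha=2$, and then $\|D^2v\|\le N\rho^\beta$.

\smallskip\noindent
(ii) Let $N=C\|\phi\|_{C_b^\sigma}$. Part (i) with $v=\phi$ and $\rho=1$ gives $\|\mL\phi\|\le CN$, and $\mL\phi$ is continuous by dominated convergence. For $0<|h|\le1$, \eqref{eq:easy} shows that $v=\Delta_h^3\phi$ satisfies \eqref{eq:scale} with $\rho=|h|$. Thus $\|\Delta_h^3\mL\phi\|\le CN|h|^\beta$. This also holds for $|h|>1$, by the bound on $\|\mL\phi\|$. Lemma \ref{lem:holder} gives $[\mL\phi]_\beta\le CN$.

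The identity holds for $\phi\in C_c^\infty$, since the generator of $P_t$ equals $\mL$ on such functions \cite[Theorem 31.5]{Sato}. It extends to $\phi\in C_b^\infty$: if $\chi\in C_c^\infty$ equals $1$ near $0$, then $\mL(\chi(\cdot/n)\phi)\to\mL\phi$ pointwise and boundedly. It then extends to $C_b^\sigma$ by mollification, which commutes with $\mL$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:time}]
Let $N=1+\sup_t\|u(t)\|_{C_b^\sigma}$. Lemma \ref{lem:smooth} shows that $N$ is finite and gives the second inequality. By \eqref{eq:structure} with $\gamma=0$ and Lemma \ref{lem:L} (ii),
\begin{equation}\label{eq:Cbeta}
\|f(t)\|_{C_b^\beta}+\|\mL u(t)\|_{C_b^\beta}\le CN,\qquad t\in[0,T].
\end{equation}
Let $0\le t<t+\tau\le T$ with $\tau<1$, and put $\rho=\tau^{1/\alpha}$. By \eqref{eq:restart} and Lemma \ref{lem:L} (ii),
\begin{equation}\label{eq:increment}
v:=u(t+\tau)-u(t)=\int_0^\tau P_s\big[\mL u(t)+f(t+\tau-s)\big]\,ds.
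\end{equation}
Hence $\|v\|_{C_b^\beta}\le CN\rho^\alpha$, while $[v]_\sigma\le2N$. The interpolation inequality \eqref{eq:interp} with $\eta=\beta$ and $\theta=\sigma$ gives
\begin{equation}\label{eq:mixed}
\|D^kv\|\le CN\rho^{\sigma-k}=CN\tau^{\frac{\sigma-k}\alpha},\qquad1\le k<\sigma.
\end{equation}
So $v$ satisfies \eqref{eq:scale} with $CN$ in place of $N$. Put $F=\mL u+f$. By (H), (H$_t$), Lemma \ref{lem:L} (i), and $\sigma-1\ge\beta$,
\begin{equation}\label{eq:Ftime}
\|F(t+\tau)-F(t)\|\le\|\mL v\|+C\|Dv\|+C\tau^{\frac\beta\alpha}\le CN\tau^{\frac\beta\alpha}.
\end{equation}

Divide \eqref{eq:increment} by $\tau$ and let $\tau\to0$. Since $\mL u(t)$ and $f$ are bounded and continuous, $u(\cdot,x)$ has right derivative $F(\cdot,x)$. Both functions are continuous on $[0,T]$, so $u(\cdot,x)\in C^1([0,T])$ and $\partial_tu=F$. This is \eqref{eq:HJ}.

Now \eqref{eq:Cbeta}, \eqref{eq:mixed}, and \eqref{eq:Ftime} bound every term in the parabolic norm. Time increments with $\tau\ge1$ are controlled by the supremum norms of $F$ and $D^ku$.
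\end{proof}

\section{Further remarks}\label{sec:remarks}

\subsection{The gradient bound cannot be omitted}
The following mild solution satisfies every hypothesis of Theorem \ref{thm:space} except \eqref{eq:G}, and violates part (iii).

\begin{example}\label{ex:counter}
Let $d=1$, $\mL=\partial_x^2$, $H(t,x,p)=p^2$, and $u_0=0$. Then (L1), (H), and (II), as well as the corresponding assumptions of \cite{JLR}, hold with $\alpha=r=2$ and $\beta=\delta=\frac12$. With $p_t(x)=(4\pi t)^{-1/2}e^{-x^2/(4t)}$, put
\[
u(t,x)=\log\big(1+p_t(x)\big).
\]
Since $e^u$ solves the heat equation, $\partial_tu=u_{xx}+u_x^2$. For $t\ge\eps>0$ the function $u$ and its derivatives are bounded, so
\[
u(t)=P_{t-\eps}u(\eps)+\int_\eps^tP_{t-s}\big[u_x(s)^2\big]\,ds.
\]
From $\log(1+y)\le\sqrt y$ we get $\|u(\eps)\|_{L^1}\le C\eps^{1/4}$, so the first term tends to zero as $\eps\to0$. By monotone convergence, $u$ is a mild solution with $u_0=0$. However,
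\[
u_{xx}(t,0)=-\frac1{2t}\,\frac{p_t(0)}{1+p_t(0)}\sim-\frac1{2t}\qquad\text{as }t\to0,
\]
which is not $O(t^{-(2-\delta)/\alpha})=O(t^{-3/4})$. Since $0$ is also a mild solution, uniqueness fails without \eqref{eq:G} as well.
\end{example}

\subsection{Classical solutions under weaker assumptions}
Formula \eqref{eq:increment} also gives classical solvability without (L2), (H$_t$), or smooth data, as in \cite[Theorem 5.3]{JLR}. Let $u$ be as in Theorem \ref{thm:space}, with $\sigma\notin\N$. If $\sigma>2$, put $\lambda=2$. If $\sigma<2$, assume that $A=0$ and $\int(1\wedge|z|^\lambda)\,d\mu<\infty$ for some $\lambda\in(1,\sigma)$. In either case $\mL\colon C_b^\lambda\to C_b$ is bounded, and \eqref{eq:increment} holds for $t>0$ with the same proof.

On $(0,T]$ the map $t\mapsto u(t)$ is continuous in $C_b^1$ and locally bounded in $C_b^\sigma$. By interpolation it is continuous in $C_b^\lambda$, so $\mL u+f$ is continuous. Dividing \eqref{eq:increment} by $\tau$ as before gives $\partial_tu=\mL u+f$ for $t>0$. Finally, $u(t)\to u_0$ pointwise because $\|u(t)-P_tu_0\|\le Ct^{1-\gamma r}$.

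\appendix
\section{H\"older spaces and finite differences}\label{sec:app}
The following lemma is classical and goes back to Marchaud and Zygmund; see e.g. \cite[Section 2.7.2]{Triebel}. We include a proof by the standard dyadic approximation argument.

\begin{lem}\label{lem:holder}
Let $\theta\in(0,3)\setminus\N$, and let $g\in C_b$ satisfy $\|\Delta_h^3g\|\le N|h|^\theta$ for all $h\in\R^d$. Then $g\in C_b^\theta$ and $[g]_\theta\le CN$. Moreover, for $\eta\in[0,1)$, $\rho>0$, and integers $1\le k<\theta$,
\begin{equation}\label{eq:interp}
\|D^kg\|\le C\big(\rho^{\eta-k}[g]_\eta+\rho^{\theta-k}N\big).
\end{equation}
The constants depend only on $d$ and $\theta$.
\end{lem}

\begin{proof}
Fix $\varphi\in C_c^\infty$ with $\int\varphi=1$, and define
\[
M_\rho\phi(x)=\int\phi(x+\rho z)\psi(z)\,dz,\qquad\psi(z)=3\varphi(z)-3\cdot2^{-d}\varphi(z/2)+3^{-d}\varphi(z/3).
\]
These operators commute and satisfy $\|D^kM_\rho\phi\|\le C\rho^{-k}\|\phi\|$ for $0\le k\le3$. The kernel is chosen so that $M_\rho g-g=\int\Delta_{\rho z}^3g\,\varphi(z)\,dz$, whence $\|M_\rho g-g\|\le CN\rho^\theta$.

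Put $g_\rho=M_\rho^2g$. From $g_\rho-g_{2\rho}=(M_\rho+M_{2\rho})(M_\rho g-M_{2\rho}g)$ we obtain
\[
\|D^k(g_\rho-g_{2\rho})\|\le CN\rho^{\theta-k},\qquad0\le k\le3.
\]
Also, $g_\rho\to g$ uniformly as $\rho\to0$, and $D^kg_\rho\to0$ uniformly as $\rho\to\infty$ if $k\ge1$. Sum over the scales $2^j\rho$, with $j<0$ if $k<\theta$ and $j\ge0$ if $k>\theta$. With $n=\lfloor\theta\rfloor$, this shows that $g\in C_b^n$ and
\begin{equation}\label{eq:split}
\|D^k(g-g_\rho)\|\le CN\rho^{\theta-k}\quad(0\le k\le n),\qquad\|D^{n+1}g_\rho\|\le CN\rho^{\theta-n-1}.
\end{equation}
Taking $\rho=|h|$, we find
\[
\|\Delta_hD^ng\|\le2\|D^n(g-g_\rho)\|+|h|\,\|D^{n+1}g_\rho\|\le CN|h|^{\theta-n},
\]
that is, $[g]_\theta\le CN$. Finally, for $k\ge1$ we have $\int D^k\psi=0$, and so $\|D^kg_\rho\|\le C\|D^kM_\rho g\|\le C\rho^{\eta-k}[g]_\eta$. Together with \eqref{eq:split} this gives \eqref{eq:interp}.
\end{proof}

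\end{document}
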